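\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\vol}{\operatorname{vol}}
\def\ge{\geqslant}
\def\le{\leqslant}

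\title{Automorphism groups of compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finite groups of automorphisms of an arbitrary compact complex threefold are, up to bounded index, nilpotent of class at most two. They are abelian up to bounded index, except possibly when the third Betti number is at most two or the threefold contains an unbounded collection of elliptic curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Very little is known about the automorphism group of a general compact complex manifold, and its finite subgroups are a natural place to start. The model is the theorem of C.\,Jordan, by which a finite subgroup of $\GL_n(\CC)$ has a normal abelian subgroup whose index is bounded in terms of~$n$.

\begin{definition}[{cf.~\cite[Definition~2.1]{Popov2011}}]
A group $\Gamma$ is \emph{Jordan} if, for some constant $J$, each of its finite subgroups has a normal abelian subgroup of index at most~$J$. It is \emph{two-step Jordan} if the same holds with ``abelian'' replaced by ``nilpotent of class at most~$2$''.
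\end{definition}

All manifolds in this paper are connected. In complex dimension two, Yu.\,Prokhorov and C.\,Shramov obtained the following result from the Enriques--Kodaira classification.

\begin{theorem}[{\cite[Theorem~1.6]{PS-surfaces}}]\label{theorem:PS}
Every compact complex surface has Jordan automorphism group.
\end{theorem}

Whether this remains true in higher dimensions is an open problem; see the survey~\cite{LMZ}. The answer is positive for projective varieties by S.\,Meng and D.-Q.\,Zhang~\cite{MZ}, for compact K\"ahler manifolds by J.\,H.\,Kim~\cite{Kim}, for Moishezon threefolds by~\cite{PS-Moishezon}, and for manifolds in Fujiki's class by S.\,Meng, F.\,Perroni, and D.-Q.\,Zhang~\cite{MPZ}. V.\,Popov~\cite{Popov2018} showed that the identity component of the automorphism group is always Jordan. For birational automorphisms the weaker notion is the appropriate one: these groups need not be Jordan by Yu.\,Zarhin~\cite{Zarhin}, but they are two-step Jordan for all complex algebraic varieties by A.\,Guld~\cite{Guld}.

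Outside Fujiki's class one has no classification already in dimension three, and no control of the group of components of the automorphism group. What is available in full generality is the following theorem of B.\,Csik\'os, L.\,Pyber, and E.\,Szab\'o.

\begin{theorem}[{\cite[Theorem~1.3]{CPS}}]\label{theorem:CPS}
Let $M$ be a compact manifold. Then every finite group acting faithfully on $M$ has a normal nilpotent subgroup whose index is bounded in terms of~$M$.
\end{theorem}

This theorem says nothing about the nilpotency class, and its authors asked if class two suffices \cite[Question~1.5]{CPS}. In real dimension four this was proved by I.\,Mundet i Riera and C.\,S\'aez-Calvo~\cite{MS}, who also extended Theorem~\ref{theorem:PS} to almost complex four-manifolds.

Our purpose is to treat complex dimension three with no assumption on the manifold. The main result is the following.

\begin{theorem}\label{theorem:main}
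The automorphism group of every compact complex threefold is two-step Jordan.
\end{theorem}

We do not prove that this group is always Jordan. We show, however, that a counterexample would have to be of one of two special kinds. Below $\bb_i$ denotes the $i$-th Betti number, and $\chit$ the topological Euler characteristic.

\begin{theorem}\label{theorem:dichotomy}
Let $X$ be a compact complex threefold such that $\Aut(X)$ is not Jordan. Then $X$ has no non-empty proper $\Aut(X)$-invariant analytic subsets, and at least one of the following holds.
\begin{itemize}
\item[(i)] One has $\chit(X)=0$, $\bb_1(X)\ge 1$, and $\bb_3(X)\le 2$.
\item[(ii)] For every $d$ there is a smooth elliptic curve $C\subset X$ such that the bundle $T_X|_C$ has a direct summand $V$ with $|\deg V|>d$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corollary:Jordan}
Let $X$ be a compact complex threefold with $\bb_3(X)>2$. Suppose that $X$ either contains only finitely many elliptic curves, or admits a holomorphic affine connection. Then $\Aut(X)$ is Jordan.
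\end{corollary}

The proof in~\cite{MS} depends on the fact that groups acting freely on a four-manifold are abelian up to bounded index. As pointed out in~\cite{CPS}, this fails in higher dimensions, since all finite Heisenberg groups act freely on $T^2\times S^3$. The main step of our proof is a substitute for this fact in real dimension six. It answers \cite[Question~1.5]{CPS} for free actions on orientable six-manifolds.

\begin{theorem}\label{theorem:free}
Let $M$ be a closed orientable smooth manifold of dimension~$6$. There is a constant $J$ such that every finite group acting freely by diffeomorphisms on $M$ has a normal subgroup of index at most $J$ that is nilpotent of class at most~$2$. This subgroup can be chosen abelian, unless $\chit(M)=0$, $\bb_1(M)\ge1$, and $\bb_3(M)\le2$.
\end{theorem}

The manifold $T^3\times S^3$ has $\bb_3=2$, so the exception in Theorem~\ref{theorem:free} cannot be removed.

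The paper is organized as follows. In \S\ref{section:groups} we gather the facts on finite groups that we need. In \S\ref{section:free} we prove Theorem~\ref{theorem:free}. In \S\ref{section:divisors} we bound the topology of divisors fixed by automorphisms of finite order, in any dimension. In \S\ref{section:invariant} we study groups preserving a curve or a surface. In \S\ref{section:proofs} we prove Theorems~\ref{theorem:main} and~\ref{theorem:dichotomy}.

Our strategy is to pass to $p$-groups and to argue according to the dimension of fixed loci, as in~\cite{MS}. Condition~(ii) is the counterpart of the tori of large self-intersection found there. Two further ideas are borrowed. The special behavior of commutator subgroups in equivariant cohomology was exploited for line bundles in~\cite{Riera-Ham} and~\cite{MS}, and the action of a normalizer on the spectral sequence of a free action is a main tool of~\cite{CPS}.

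\section{Nilpotent subgroups}\label{section:groups}

In this section we reduce our problems to $p$-groups and prove some elementary lemmas. A quantity is called \emph{bounded} if it has an upper bound that depends only on the manifold under consideration; in particular, the bound does not depend on the group or on the prime~$p$. The \emph{rank} of a finite group is the least $r$ such that all its subgroups are generated by $r$ elements.

\begin{theorem}[{\cite[Theorems~1.3 and~1.8]{CMPS}}]\label{theorem:CMPS}
Let $G$ be a finite group acting faithfully on a compact manifold $M$. Then the rank of $G$ is bounded. If $G$ is a $p$-group, then it has a subgroup $H$ of bounded index such that the number of different stabilizers $H_x$, $x\in M$, is bounded.
\end{theorem}

By Minkowski's theorem, the finite groups of automorphisms of a given finitely generated abelian group have bounded orders. Thus a finite group acting on $M$ has a subgroup of bounded index that acts trivially on~$H^*(M,\ZZ)$.

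\begin{lemma}\label{lemma:reduction}
Let $M$ be a compact manifold, let $c\ge 1$, and let $\mathcal{G}$ be a collection of finite subgroups of $\Diff(M)$ closed under taking subgroups. Suppose that, for all primes $p$, every $p$-group in $\mathcal G$ acting trivially on $H^*(M,\ZZ)$ has a subgroup of class at most $c$ and index at most~$J$. Then every group in $\mathcal G$ has a normal nilpotent subgroup of class at most $c$ whose index is bounded in terms of $M$ and~$J$.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem:CPS} and Minkowski's theorem, a group in $\mathcal G$ has a nilpotent subgroup of bounded index that acts trivially on cohomology. This subgroup is the product of its Sylow subgroups, and those with $p>J$ have class at most~$c$. Hence it has a subgroup of class at most $c$ and index at most~$J^J$. It remains to intersect the conjugates of the latter.
\end{proof}

\begin{lemma}\label{lemma:commutator}
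If a finite group $G$ has rank at most $r$, then the index of its center is at most $|[G,G]|^r$.
\end{lemma}

\begin{proof}
The center is the intersection of the centralizers of $r$ generators, and each generator has at most $|[G,G]|$ conjugates.
\end{proof}

\begin{lemma}\label{lemma:maximal}
Let $G$ be a finite $p$-group of rank at most $r$, let $D\subset G$ be a normal subgroup, and let $N$ be maximal among the abelian subgroups of $D$ that are normal in~$G$. Then the centralizer of $N$ in $D$ equals~$N$. Furthermore, in additive notation, at most $k^{r^2}$ automorphisms of $N$ are trivial on~$kN$.
\end{lemma}

\begin{proof}
If the centralizer were larger than $N$, its image in $G/N$ would contain a non-trivial central element. A lift of this element would generate, together with $N$, a larger abelian subgroup of $D$ normal in~$G$. If an automorphism $1+\delta$ is trivial on $kN$, then $\delta$ maps $N$ to its $k$-torsion subgroup, which has at most $k^r$ elements.
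\end{proof}

\begin{lemma}\label{lemma:pair}
For all $r$ and $m$ there is a constant $J$ with the following property. If a finite $p$-group $G$ of rank at most $r$ has no abelian subgroup of index at most $J$, then there are $a,b\in G$ such that $[a,b]$ commutes with $a$ and $b$ and has order at least~$m$.
\end{lemma}

\begin{proof}
If $p\ge m$, take a non-central element $b$ of the second center of $G$, and any element $a$ not commuting with~$b$.

Suppose that $p<m$. Let $N$ be a maximal abelian normal subgroup of $G$, written additively. By Lemma~\ref{lemma:maximal} the group $G/N$ acts faithfully on~$N$. The elements acting trivially on $N/p^2N$ form a subgroup whose index is bounded in terms of $r$ and~$m$. Hence, if $J$ is large enough, the second assertion of Lemma~\ref{lemma:maximal} gives an element $g\in G$ acting on $N$ as $1+\delta$, where $\delta(N)\subset p^2N$ and the exponent $p^k$ of $\delta(N)$ satisfies $p^{\lfloor k/2\rfloor}\ge m$.

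Put $j=\lceil k/2\rceil$ and $a=g^{p^j}$. Then $a$ acts on $N$ as $1+\varepsilon$, where
$$
\varepsilon=p^j\delta+\sum_{i\ge2}\binom{p^j}{i}\delta^i.
$$
One has $\delta^i(N)\subset p^{2(i-1)}\delta(N)$, and the $p$-adic valuation of $\binom{p^j}{i}$ is at least $j-(i-1)$. So each term of the sum maps $N$ to $p^{j+1}\delta(N)$. This gives $\varepsilon(N)=p^j\delta(N)$, and therefore $\varepsilon^2(N)\subset p^{2j}\delta(N)=0$. Now choose $b\in N$ such that $\varepsilon(b)$ has order~$p^{k-j}$.
\end{proof}

\section{Free actions}\label{section:free}

In this section we prove Theorem~\ref{theorem:free}. Let $M$ be a closed orientable manifold of dimension $6$, and let $G$ be a finite $p$-group that acts freely on $M$ and trivially on $H^*(M,\ZZ)$. Since $|G|$ divides $\chit(M)$, we assume that $\chit(M)=0$. Write $\bb_j=\bb_j(M)$. Poincar\'e duality gives $\bb_j=\bb_{6-j}$, so that
\begin{equation}\label{eq:Euler}
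\bb_3=2-2\bb_1+2\bb_2.
\end{equation}
Fix decompositions $H^j(M,\ZZ)=\ZZ^{\bb_j}\oplus T_j$ with finite groups $T_j$, and put $t=\prod_j|T_j|$. We write $x\lesssim y$ if the ratio $x/y$ is bounded.

For a subgroup $A\subset G$, consider the multiplicative spectral sequence
$$
E_2^{i,j}=H^i\big(A,H^j(M,\ZZ)\big)\Longrightarrow H^{i+j}(M/A,\ZZ),
\qquad d_r\colon E_r^{i,j}\longrightarrow E_r^{i+r,j-r+1}.
$$
The normalizer of $A$ in $G$ acts on it. If $i+j>6$, then $E_\infty^{i,j}=0$. So in this range $|E_2^{i,j}|$ is the product of the orders of the images of all differentials that start or end at the position~$(i,j)$.

We will only use groups $A\cong(\ZZ/m\ZZ)^s$ with $s\le3$, and columns $1\le i\le10$. By the K\"unneth formula, $H^i(A,\ZZ)\cong(\ZZ/m\ZZ)^{e(i)}$ for $i\ge 1$, where
\begin{equation}\label{eq:Kunneth}
\begin{array}{lll}
s=1:&e(2k)=1,&e(2k+1)=0;\\
s=2:&e(2k)=k+1,&e(2k+1)=k;\\
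s=3:&e(4)=7,\ e(8)=21,&e(1)=0.
\end{array}
\end{equation}
The groups $H^i(A,T_j)$ have bounded orders. Hence $|E_2^{i,j}|$ equals $m^{e(i)\bb_j}$ up to a bounded factor, and $E_2^{i,j}$ has a bounded number of generators. We call a differential \emph{small} if its image has bounded order. Thus a differential annihilated by a bounded positive integer is small.

\begin{lemma}\label{lemma:d2}
If $A\subset[G,G]$, or if $\bb_1=\bb_2=0$, then $td_2=0$.
\end{lemma}

\begin{proof}
In the second case, of any two adjacent rows at least one is annihilated by~$t$. Suppose that $A\subset[G,G]$. For $y\in H^j(M,\ZZ)=E_2^{0,j}$, the class $d_2y$ is the restriction to $A$ of an element of
$$
H^2\big(G,H^{j-1}(M,\ZZ)\big)=\Hom(G,\QQ/\ZZ)^{\bb_{j-1}}\oplus H^2(G,T_{j-1}).
$$
Characters of $G$ vanish on $A$, so $td_2y=0$. The group $E_2^{i,j}$ is generated by products $\alpha y$ with $\alpha\in H^i(A,\ZZ)$, together with $H^i(A,T_j)$. The assertion follows from the Leibniz rule.
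\end{proof}

Once $d_2$ is small, the middle row of the spectral sequence of a cyclic group can cancel only against the top and the bottom rows. This is the key observation.

\begin{lemma}\label{lemma:cyclic}
Let $A\subset G$ be a cyclic subgroup. Suppose that $A\subset [G,G]$, or that $\bb_1=\bb_2=0$. Then the normalizer of $A$ in $G$ acts on $A$ through a group of bounded order. If $\bb_3>2$, then the order of $A$ is bounded.
\end{lemma}

\begin{proof}
Put $m=|A|$. The terms in odd columns have bounded orders, so the differentials $d_r$ with odd $r$ are small. So is $d_2$ by Lemma~\ref{lemma:d2}. For $r=4,6$, let $I_r$ be the image of
$$
d_r\colon E_r^{10-r,r-1}\longrightarrow E_r^{10,0}.
$$
It is a cyclic group of order dividing~$m$.

At the position $(6,3)$, the only differentials that may fail to be small are $d_4$ from $(2,6)$ and $d_4$ to $(10,0)$. Therefore
$$
m^{\bb_3}\lesssim m\,|I_4|\le m^2.
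$$
If $\bb_3>2$, this bounds $m$, and both assertions follow. Otherwise $\bb_3$ equals $0$ or $2$ by~\eqref{eq:Euler}. If $\bb_3=2$, we get $m\lesssim|I_4|$. If $\bb_3=0$, then $|I_4|$ is bounded, and the vanishing of $E_\infty^{10,0}$ gives $m\lesssim|I_6|$. So there is $r\in\{4,6\}$ such that $m'=|I_r|$ satisfies $m\lesssim m'$.

An element $g$ of the normalizer acts on $H^2(A,\ZZ)=\Hom(A,\QQ/\ZZ)$ as multiplication by some $\lambda\in(\ZZ/m\ZZ)^*$, and $\lambda$ determines the action of $g$ on~$A$. Since $g$ acts trivially on the cohomology of $M$, it acts on $E_2^{2i,j}$ as multiplication by~$\lambda^i$. It also commutes with $d_r$, so $\lambda^5-\lambda^{5-r/2}$ annihilates~$I_r$. Hence $\lambda^6\equiv1\pmod{m'}$. As $m'$ is a prime power, this leaves at most $6m/m'$ possibilities for~$\lambda$.
\end{proof}

\begin{lemma}\label{lemma:rank2}
Suppose that $\bb_1+\bb_2>0$. If $[G,G]$ contains a subgroup $A\cong(\ZZ/m\ZZ)^2$, then $m$ is bounded.
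\end{lemma}

\begin{proof}
If $\bb_1=0$, then $\bb_3>2$ by~\eqref{eq:Euler}, and Lemma~\ref{lemma:cyclic} applies. Thus we assume that $\bb_1\ge1$.

Let $x_1,x_2$ be a basis of $H^1(A,\ZZ/m\ZZ)$, and let $\beta$ be the Bockstein map to integral cohomology. Put $u_k=\beta(x_k)$ and $w=\beta(x_1x_2)\in H^3(A,\ZZ)$. The map $\beta$ is surjective in positive degrees and linear over $H^*(A,\ZZ)$. The even part of $H^*(A,\ZZ/m\ZZ)$ is generated by $1$ and $x_1x_2$ as a module over $\ZZ[u_1,u_2]$. Hence every integral class of odd degree is a multiple of~$w$. Since $2w^2=0$, a product of two such classes is annihilated by~$2$.

We claim that $d_3$ is small on odd columns. Let $i$ be odd. The group $tE_2^{i,j}$ is generated by products $\alpha\cdot ty$, where $\alpha\in H^i(A,\ZZ)$ and $y\in H^j(M,\ZZ)$. The class $ty$ survives to $E_3$ by Lemma~\ref{lemma:d2}, and
$$
d_3(\alpha\cdot ty)=\pm\alpha\cdot d_3(ty).
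$$
Here $d_3(ty)$ is represented by an element of $H^3(A,\ZZ)^{\bb_{j-2}}\oplus H^3(A,T_{j-2})$, so the right hand side is annihilated by~$2t$. Thus $2t^2d_3=0$ on $E_3^{i,j}$, which proves the claim.

Now consider the positions $(8,1)$ and $(7,2)$. By the claim and Lemma~\ref{lemma:d2}, all differentials starting there are small. So are those that arrive there from $(6,2)$ and $(5,3)$. The other incoming differentials start at $(4,4)$, $(3,5)$, and~$(2,6)$. Therefore
$$
|E_2^{8,1}|\cdot|E_2^{7,2}|\lesssim|E_2^{4,4}|\cdot|E_2^{3,5}|\cdot|E_2^{2,6}|.
$$
By~\eqref{eq:Kunneth} this reads
$$
m^{5\bb_1+3\bb_2}\lesssim m^{3\bb_2+\bb_1+2}.
$$
Since $4\bb_1>2$, the number $m$ is bounded.
\end{proof}

The remaining case is that of a manifold with the rational cohomology of $S^3\times S^3$.

\begin{lemma}\label{lemma:S3S3}
If $\bb_1=\bb_2=0$, then $G$ has an abelian subgroup of bounded index.
\end{lemma}

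\begin{proof}
We have $\bb_3=2$. First we exclude two kinds of subgroups by looking at the position~$(8,0)$.

\smallskip
(a) \emph{If $G$ contains $A\cong(\ZZ/m\ZZ)^3$, then $m$ is bounded.}
Indeed, $E_2^{1,6}=0$, so the only differential ending at $(8,0)$ that may fail to be small starts at~$(4,3)$. By~\eqref{eq:Kunneth} this gives $m^{21}\lesssim m^{14}$.

\smallskip
(b) \emph{If $p>2t$, then an element $g\in G$ normalizing a subgroup $A\cong(\ZZ/p\ZZ)^2$ centralizes it.}
Otherwise $H^2(A,\ZZ)$ has a basis $u,v$ with $gu=u+v$ and $gv=v$. The group $H^{2k}(A,\ZZ)$, $k\ge1$, consists of the forms of degree $k$ in $u$ and $v$ over $\FF_p$, and the $g$-invariant quadratic forms are the multiples of~$v^2$. For $i\ge1$ one has $E_2^{i,j}=0$ unless $j\in\{0,3,6\}$. Thus $d_4$ maps $H^3(M,\ZZ)$ to $\FF_pv^2$. By the Leibniz rule it maps $E_4^{4,3}$ into $v^2H^4(A,\ZZ)$, which is a proper subgroup of $H^8(A,\ZZ)$. Since $E_2^{1,6}=0$, we get $E_\infty^{8,0}\neq0$, a contradiction.

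\smallskip
By Theorem~\ref{theorem:CMPS} and Lemma~\ref{lemma:pair}, it is enough to bound the order $m$ of a commutator $z=[a,b]\neq 1$ that is central in $H=\langle a,b\rangle\subset G$. One has $[H,H]=\langle z\rangle$. Changing the generators, we may assume that $H/\langle z\rangle$ is the direct product of the cyclic groups generated by the images of $a$ and~$b$. Their orders $n_a$ and $n_b$ are divisible by $m$, because $a^{n_a}$ and $b^{n_b}$ are central in~$H$.

Let $k_a$ and $k_b$ be the orders of the elements $a^{n_a},b^{n_b}\in\langle z\rangle$. The group $\langle b\rangle$ contains $z^{m/k_b}$. Hence $a^{m/k_b}$ normalizes $\langle b\rangle$ and induces an automorphism of order $k_b$ on it. So $k_b$ is bounded by Lemma~\ref{lemma:cyclic}. The same holds for $k_a$, and thus for $k=\max(k_a,k_b)$.

Let $l$ be a divisor of $m$ such that $m$ divides $n_an_b/l^2$. Then $a^{n_a/l}$, $b^{n_b/l}$, and $z$ generate an abelian group. Its quotient by $\langle z^{m/k}\rangle$ is a product of cyclic groups of orders $l$, $l$, and~$m/k$. A quotient of a finite abelian group is isomorphic to a subgroup of it, so $\min(l,m/k)$ is bounded by~(a).

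Write $m=p^e$. If $e\ge2$, we can take $l=p^{\lfloor e/2\rfloor}\ge m^{1/3}$, which bounds~$m$. If $e=1$ and $n_b\ge p^2$, we can take $l=p$, with the same conclusion. Finally, let $m=n_b=p$. Then either $k_b=p$, so that $p$ is bounded, or $\langle b,z\rangle\cong(\ZZ/p\ZZ)^2$. In the latter case $p\le2t$ by~(b), applied to~$g=a$.
\end{proof}

We can now put these lemmas together.

\begin{proof}[Proof of Theorem~\ref{theorem:free}]
By Lemma~\ref{lemma:reduction} it is enough to consider $M$ and $G$ as above. By Lemma~\ref{lemma:S3S3} we may assume that $\bb_1+\bb_2>0$.

Let $N$ be maximal among the abelian subgroups of $[G,G]$ that are normal in~$G$. By Lemma~\ref{lemma:rank2}, there is a bounded positive integer $k$ such that $kN$ is cyclic. The subgroup $kN$ is normal in $G$, and $G$ acts on it through a group of bounded order by Lemma~\ref{lemma:cyclic}. Since the rank of $G$ is bounded, Lemma~\ref{lemma:maximal} shows that the centralizer $G_0$ of $N$ in $G$ has bounded index. The same lemma gives
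$$
[G_0,G_0]\subset G_0\cap[G,G]=N.
$$
As $N$ is central in $G_0$, the class of $G_0$ is at most~$2$.

If $\bb_3>2$, then the order of $kN$ is bounded by Lemma~\ref{lemma:cyclic}, and hence so is the order of~$N$. By Lemma~\ref{lemma:commutator} the center of $G_0$ has bounded index. This also covers the case $\bb_1=0$, because then $\bb_3=2+2\bb_2>2$.
\end{proof}

\section{Fixed divisors}\label{section:divisors}

In this section $X$ is a compact complex manifold of arbitrary dimension~$n$. Smith theory bounds the Betti numbers of fixed loci of $p$-groups, but not the orders of the torsion in their cohomology. For fixed divisors we obtain a much stronger bound from the complex structure.

Choose an algebraic reduction of $X$, see~\cite[\S3]{Ueno}. It consists of a modification $\pi\colon X'\to X$ with $X'$ smooth, and a surjective morphism $f\colon X'\to B$ with connected fibers onto a smooth projective variety, which identifies $\CC(B)$ with the field of meromorphic functions on~$X$. The variety $B$ may be a point.

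\begin{theorem}[{\cite{FF}}]\label{theorem:FF}
Only finitely many prime divisors of $X'$ are mapped by $f$ onto~$B$.
\end{theorem}

Let $B^0\subset B$ be a dense Zariski open subset over which $f$ is a submersion. Call a prime divisor $F\subset X$ \emph{ordinary} if its strict transform on $X'$ is the closure of $f^{-1}(\Delta\cap B^0)$ for some prime divisor $\Delta\subset B$ meeting~$B^0$. If $F$ is not ordinary, then its strict transform either dominates $B$ or lies over $B\setminus B^0$. So all but finitely many prime divisors are ordinary by Theorem~\ref{theorem:FF}.

Let $\Lambda(X)$ be the subgroup of the Bott--Chern cohomology group $H^{1,1}_{\mathrm{BC}}(X,\RR)$ generated by the classes of divisors. The group $\Aut(X)$ acts on it.

\begin{lemma}\label{lemma:Lambda}
The group $\Lambda(X)$ is finitely generated.
\end{lemma}

\begin{proof}
An ordinary divisor differs from $\pi_*f^*\Delta$ by a combination of non-ordinary ones. The class of $\pi_*f^*\Delta$ depends only on the Bott--Chern class of $\Delta$ on~$B$. Since $B$ is projective, the latter depends only on the class of $\Delta$ in the finitely generated group $H^2(B,\ZZ)$.
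\end{proof}

Recall H.\,Cartan's lemma: a finite group of automorphisms of $X$ that fixes a point acts faithfully on the tangent space at this point, see~\cite[\S4]{PS-surfaces}. Recall also that its fixed locus is a disjoint union of submanifolds.

\begin{proposition}\label{proposition:divisors}
Consider all prime divisors $F\subset X$ that are pointwise fixed by some non-trivial automorphism of finite order acting trivially on~$\Lambda(X)$. They are smooth and fall into finitely many isotopy classes. In particular, the pairs $(F,N_{F/X})$ have finitely many diffeomorphism types.
\end{proposition}

\begin{proof}
Let $h_1,\ldots,h_s$ be generators of the field of meromorphic functions on $X$ over $\CC$, and let $P_i$ be the polar divisor of~$h_i$. Let $F$ be pointwise fixed by an automorphism $g$ as in the statement. Being a component of $\Fix(g)$, it is smooth. Discarding finitely many divisors, we may assume that $F$ is ordinary and is not a component of any~$P_i$.

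Near a general point of $F$, a local equation of $F$ is given by a rational function on~$B$. If $g$ preserved all meromorphic functions, it would act trivially on the tangent space to $X$ at this point, contrary to Cartan's lemma. Hence $h=g^*h_i-h_i\ne0$ for some~$i$.

The function $h$ is holomorphic at a general point of $F$ and vanishes along~$F$. Thus the divisor
$$
D=\operatorname{div}(h)+P_i+g^*P_i
$$
is effective and contains~$F$. Its class in $\Lambda(X)$ equals that of~$2P_i$. By~\cite{Gauduchon}, there is a Hermitian metric on $X$ whose fundamental form $\omega$ satisfies $\partial\bar\partial\omega^{n-1}=0$. For this metric the volume of an effective divisor depends only on its Bott--Chern class. Therefore
$$
\vol(F)\le\vol(D)=2\vol(P_i).
$$

By Bishop's theorem, cycles of bounded volume form a relatively compact subset of the Barlet space of $X$, see~\cite[Chapter~IV]{BM}. So our divisors lie in finitely many irreducible components of this space. In each component the smooth reduced divisors form a Zariski open, hence connected, subset. Nearby smooth divisors are isotopic, and the assertion follows.
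\end{proof}

\section{Invariant submanifolds}\label{section:invariant}

In this section we deal with finite groups that preserve a submanifold. By Cartan's lemma such a group acts faithfully on the total space of the normal bundle. We start with a topological lemma, which rests on the familiar fact that a nilpotent class of even degree can transgress only to a class of controlled order.

\begin{lemma}\label{lemma:line-bundle}
Let $L$ be a complex line bundle on a closed manifold~$F$. Let $G$ be a finite group of automorphisms of $L$, linear on the fibers, whose image $\bar G$ in $\Diff(F)$ is abelian and acts trivially on $H^*(F,\ZZ)$. Then the order of $[G,G]$ is bounded in terms of the diffeomorphism type of~$(F,L)$.
\end{lemma}

\begin{proof}
The kernel of $G\to\bar G$ acts by constant scalars. So $\hat G=G\cdot\UU(1)$ is a central extension of $\bar G$ by~$\UU(1)$. Let
$$
\eta\in H^2(\bar G,\UU(1))\cong H^3(\bar G,\ZZ)
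$$
be its class. The commutator pairing $\bar G\times\bar G\to\UU(1)$ depends additively on the class of the extension. Hence it suffices to bound the order of~$\eta$.

Let $S\subset L$ be the circle bundle of an invariant Hermitian metric. The projection $S\times_{\hat G}E\hat G\to B\hat G$ is a map of fibrations over $B\bar G$, and on the fibers it is, up to homotopy, the classifying map $F\to B\UU(1)$ of~$L$. A generator of $H^2(B\UU(1),\ZZ)$ transgresses to~$\pm\eta$. So in the spectral sequence of the first fibration, whose second page is $H^i(\bar G,H^j(F,\ZZ))$, the class $c=c_1(L)$ satisfies $d_2c=0$ and $d_3c=\pm\eta$.

Let $t$ be the order of the torsion subgroup of $H^*(F,\ZZ)$, and let $k\ge1$ be the least integer such that $tc^k=0$. Then
$$
0=d_3(tc^k)=\pm tk\,\eta\,c^{k-1}\in E_3^{3,2k-2}.
$$
The group $E_2^{1,2k-1}=\Hom(\bar G,H^{2k-1}(F,\ZZ))$ is annihilated by $t$, so that $t^2k\,\eta\,c^{k-1}=0$ already in $E_2^{3,2k-2}$. Choose a homomorphism $H^{2k-2}(F,\ZZ)\to\ZZ$ whose value $l$ at $c^{k-1}$ is non-zero. Then $t^2kl\,\eta=0$, and the numbers $t$, $k$, $l$ do not depend on~$G$.
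\end{proof}

\begin{corollary}\label{corollary:invariant}
Let $X$ be a compact complex threefold with a non-empty proper $\Aut(X)$-invariant analytic subset. Then $\Aut(X)$ is Jordan.
\end{corollary}

\begin{proof}
Passing repeatedly to the singular locus, we find a non-empty smooth invariant subset. A subgroup $\Gamma\subset\Aut(X)$ of finite index preserves one of its connected components. After blowing up this component, we may assume that it is a smooth surface~$F$. By Theorem~\ref{theorem:PS} and Minkowski's theorem, a finite subgroup of $\Gamma$ has a subgroup of bounded index whose image in $\Aut(F)$ is abelian and acts trivially on $H^*(F,\ZZ)$. Apply Lemma~\ref{lemma:line-bundle} to the normal bundle of $F$, and then Theorem~\ref{theorem:CMPS} and Lemma~\ref{lemma:commutator}.
\end{proof}

In the next lemma the curve is allowed to depend on the group.

\begin{lemma}\label{lemma:curve}
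Let $X$ be a compact complex threefold, and let $G\subset\Aut(X)$ be a finite group preserving a smooth connected curve~$C$. Then $G$ has a subgroup $G_0$, of index bounded in terms of the genus of $C$, such that either
\begin{itemize}
\item[(a)] the group $G_0$ is abelian, or
\item[(b)] the curve $C$ is elliptic, the group $G_0$ is nilpotent of class at most $2$, and the order of $[G_0,G_0]$ is bounded in terms of the maximum of $|\deg V|$ over the direct summands $V$ of~$T_X|_C$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that a finite subgroup of $\PGL_2(\CC)$ has a cyclic subgroup of index at most~$12$. If $C$ is not elliptic, this fact or the Hurwitz bound gives a subgroup of $G$, of index bounded in terms of the genus, with a fixed point on~$C$. It embeds into $\GL_3(\CC)$, so (a) holds by Jordan's theorem.

Let $C$ be elliptic. Passing to a subgroup of index at most $6$, we may assume that $G$ acts on $C$ by translations. Let $K$ be the kernel of this action, so that $[G,G]\subset K$. The representations of $K$ on the fibers of $N_{C/X}$ are faithful. Since $C$ is connected, they are all equivalent to one representation $\rho\colon K\to\GL_2(\CC)$. It follows that conjugation by any $g\in G$ on $K$ is induced by an element of $\GL_2(\CC)$ normalizing~$\rho(K)$.

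If $K$ is not abelian, then $\rho$ is irreducible and this element is unique up to a scalar. We obtain a homomorphism $G\to\PGL_2(\CC)$ that extends the projectivization of~$\rho$. The preimage of a cyclic subgroup meets $K$ in an abelian group. So, at the cost of index $12$, we may assume that $K$ is abelian.

Decompose $T_X|_C$ into the direct sum of the subbundles $V_\chi$ on which $K$ acts by the characters~$\chi$. The group $G$ permutes them, and a subgroup $G_0\supset K$ of index at most $6$ preserves each of them. Since $K$ acts on each $V_\chi$ by scalars, it is central in~$G_0$. Hence the class of $G_0$ is at most~$2$.

By Lemma~\ref{lemma:line-bundle}, the order of the image of $[G_0,G_0]$ in the automorphism group of the line bundle $\det V_\chi$ is bounded in terms of $|\deg V_\chi|$. An element of $K$ acting trivially on all these line bundles has eigenvalues that are sixth roots of unity, so there are at most $6^3$ such elements. This proves~(b).
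\end{proof}

\section{Automorphisms of threefolds}\label{section:proofs}

In this section we prove the main results. We need one more known fact.

\begin{theorem}[{see \cite[Theorems~1.1 and~1.2]{MS}}]\label{theorem:MS}
Let $F$ be a closed oriented smooth four-manifold. Then every finite group acting freely by diffeomorphisms on $F$ has an abelian subgroup of index bounded in terms of~$F$.
\end{theorem}

\begin{proposition}\label{proposition:p-groups}
Let $X$ be a compact complex threefold. Then every finite $p$-group $G\subset\Aut(X)$ has a subgroup of bounded index and class at most~$2$. If $X$ satisfies neither of the conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{theorem:dichotomy}, then $G$ has an abelian subgroup of bounded index.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:Lambda} and Minkowski's theorem, we may assume that $G$ acts trivially on~$\Lambda(X)$. By Theorem~\ref{theorem:CMPS} the rank of $G$ is bounded, and we may assume that the number of different stabilizers $G_x$ is bounded as well.

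For a point $x$ with $G_x\neq\{1\}$, let $Y_x$ be the connected component of $\Fix(G_x)$ containing~$x$. Smith's inequality gives
$$
\dim H^*(\Fix(G_x),\FF_p)\le\dim H^*(X,\FF_p),
$$
and the right hand side is bounded independently of~$p$. Hence the number of different submanifolds $Y_x$ is bounded, and those of them that are curves have bounded genus. The group $G$ permutes them, so a subgroup $G_1\subset G$ of bounded index preserves each of them. There are three cases.

Suppose first that $G$ acts freely. Then both assertions follow from Theorem~\ref{theorem:free}.

Suppose next that some $Y_x$ has dimension at most~$1$. If it is a point, then $G_1$ embeds into $\GL_3(\CC)$, and Jordan's theorem applies. If it is a curve, then Lemma~\ref{lemma:curve} gives a subgroup $G_0\subset G_1$ of bounded index and class at most~$2$. If condition~(ii) fails, the same lemma bounds the order of $[G_0,G_0]$, and then the center of $G_0$ has bounded index by Lemma~\ref{lemma:commutator}.

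Finally, suppose that the action is not free and that all the $Y_x$ are surfaces. Let $F=Y_x$ be one of them, and let $\bar G$ be the image of $G_1$ in~$\Aut(F)$. For $y\in F$ one has $G_y\supset G_x$, so that $Y_y\subset F$. Since $Y_y$ is a surface, it equals~$F$. In other words, an element of $G$ that fixes one point of $F$ fixes all of them. Thus $\bar G$ acts freely on~$F$.

By Proposition~\ref{proposition:divisors}, the pair $(F,N_{F/X})$ belongs to a finite list of diffeomorphism types that depends only on~$X$. So Theorem~\ref{theorem:MS} and Minkowski's theorem provide an abelian subgroup of bounded index in $\bar G$ that acts trivially on $H^*(F,\ZZ)$. Its preimage in $G_1$ acts faithfully on~$N_{F/X}$. By Lemmas~\ref{lemma:line-bundle} and~\ref{lemma:commutator}, this preimage has an abelian subgroup of bounded index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
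Combine the first assertion of Proposition~\ref{proposition:p-groups} with Lemma~\ref{lemma:reduction} for~$c=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:dichotomy}]
The assertion on invariant subsets is Corollary~\ref{corollary:invariant}. If neither (i) nor (ii) holds, then $\Aut(X)$ is Jordan by the second assertion of Proposition~\ref{proposition:p-groups} and Lemma~\ref{lemma:reduction} for~$c=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Jordan}]
Condition~(i) of Theorem~\ref{theorem:dichotomy} fails because $\bb_3(X)>2$. The direct summands of a given vector bundle on a curve have bounded degrees, so condition~(ii) requires infinitely many elliptic curves. If $X$ has a holomorphic affine connection, then every direct summand of $T_X|_C$ inherits a holomorphic connection and therefore has degree zero. Hence (ii) fails in both cases.
\end{proof}

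\end{document}
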